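\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\tOmega}{\tilde{\Omega}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\s}{s}
\newcommand{\UCmin}{\UC_{\min}}

\title{Low-Sensitivity Functions from Reed--Solomon DNFs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ben-David, Hatami and Tal that turns a power $1+\alpha$ separation against one-sided unambiguous certificate complexity into a power $2+\alpha$ separation against sensitivity. One explicit construction handles the classical measures and quantum query complexity together. It uses a monotone DNF whose terms are the graphs of low-degree polynomials, and it needs neither the Block $k$-sum function nor any lower bound for $k$-sum. Apart from textbook facts, the only result we quote is the composition theorem for quantum query complexity.
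\end{abstract}

\section{Introduction}

The sensitivity $\s(f)$ of a Boolean function is the largest number of neighbors of a single input on which $f$ takes the opposite value. By Huang's theorem \cite{Hua19}, it is polynomially related to deterministic, randomized and quantum query complexity ($\D,\R,\Q$), to certificate complexity ($\C$), and to block sensitivity and its fractional version ($\bs,\RC$). The best exponents in these relations are a separate question.

Ben-David, Hatami and Tal \cite{BHT17} showed how to get large exponents from separations against one-sided unambiguous certificate complexity, $\UCmin$ (definitions are in Section~\ref{sec:prelim}). We give a new proof of their theorem.

\begin{restatable}[\cite{BHT17}]{theorem}{main}\label{thm:main}
Let $\alpha>0$, and let $M$ be one of $\D,\R,\Q,\C,\bs,\RC$, or any other $\OR$-amplifiable measure. If some family of total functions satisfies $M(f)=\tOmega(\UCmin(f)^{1+\alpha})$, then some family of total functions satisfies $M(F)=\tOmega(\s(F)^{2+\alpha})$.
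\end{restatable}

The $\OR$-amplifiable measures (Definition~\ref{def:amp}) make precise the ``many other measures'' of the original statement. The hypothesis is known to hold with $\alpha=1$ for $\Q$ \cite{ABK16,AKK16} and for $\C$ \cite{BBG21,Pab26}, so the theorem gives cubic separations for both.

\paragraph{The earlier proof.}
The proof in \cite{BHT17} first asks three copies of the input to share a certificate, and then composes with an outer function. For the classical measures the outer function is $\OR$. Most of the work is in the quantum case, where Grover's algorithm makes $\OR$ too easy. There the outer function is Block $k$-sum \cite{ABK16}, which encodes $k$-sum over a large alphabet so that every input has a certificate with few ones. Its hardness comes from the $k$-sum lower bound of Belovs and \v{S}palek \cite{BS13}, used with $k$ logarithmic in the input length. Ambainis, Kokainis and Vihrovs \cite{AKV26} recently gave an elementary proof of the $k$-sum lower bound.

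\paragraph{A single outer function.}
We keep the plan of repeating the input and then composing, but we take the outer function to be a narrow monotone DNF. Two copies then suffice, and the sensitivity bound takes a few lines. We can also choose the DNF so that its quantum lower bound is easy to prove directly on the Boolean cube.

Let $r\geq 10$ be an integer, and put $q=2^r$ and $w=3r^2$, so that $2w\leq q$. Fix a set $A\subseteq\F_q$ of size $w$. The \emph{Reed--Solomon DNF} has $wq$ variables, indexed by $A\times\F_q$, and is given by
\[
G_r(z)\;=\;\bigvee_{h\in\F_q[X],\ \deg h<r}\ \ \bigwedge_{a\in A} z_{a,h(a)}.
\]

\begin{restatable}{theorem}{rsdnf}\label{thm:rs}
$\Q(G_r)=\Omega(q/w^2)$.
\end{restatable}

The terms of $G_r$ form the design of Nisan and Wigderson \cite{NW94}, and $G_r$ is a narrow version of Andreev's function \cite{And85}. Sherstov's monotone DNFs of constant width and approximate degree $n^{1-\delta}$ \cite{She22} could be used in its place, but would lose in the exponent of Theorem~\ref{thm:main}.

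We prove Theorem~\ref{thm:rs} by a hybrid argument \cite{BBBV97} that splits the algorithm's state according to how much it knows about a planted term. This splitting is due to Belovs \cite{Bel26}, building on Zhandry \cite{Zha19}. The closest work is that of Gilani and Zhou \cite{GZ26}. They apply the splitting to finding an all-ones certificate of constant size among biased bits, using certificate families with small overlaps. What we add is a choice of parameters (unbiased bits, polylogarithmic width and very small error) for which crude estimates already give a nearly linear bound for the decision problem.

\paragraph{Organization.}
Section~\ref{sec:prelim} has the definitions and the standard facts about $\OR$. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:rs}, and Section~\ref{sec:quantum} proves Theorem~\ref{thm:rs}.

\section{Preliminaries}\label{sec:prelim}

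\subsection{Query Complexity}

All functions are total and non-constant. The measures $\R$ and $\Q$ allow error $1/3$, which repetition reduces to $\epsilon$ at the cost of a factor $O(\log(1/\epsilon))$. We write $g\circ f$ for $g$ applied to the values of $f$ on disjoint inputs. The quantum composition theorem \cite{HLS07,Rei11,LMR11} states that for all Boolean functions $g$ and $f$,
\begin{equation}\label{eq:comp}
\Q(g\circ f)=\Theta(\Q(g)\Q(f)).
\end{equation}

\subsection{Sensitivity and Certificates}

A set of coordinates is a \emph{sensitive block} of $x$ if flipping it changes $f(x)$. The sensitivity of $x$ counts its sensitive blocks of size one. The quantities $\bs$, $\RC$ and $\C$ at $x$ are the packing number, fractional packing number and hitting number of its sensitive blocks. Equivalently, $\C$ at $x$ is the fewest bits of $x$ that force the value $f(x)$. Each measure of $f$ is a maximum over $x$, and a subscript $b\in\B$ restricts the maximum to $f^{-1}(b)$. At every input, $\s\leq\bs\leq\RC\leq\C$.

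A DNF is \emph{unambiguous} if no input satisfies two of its terms. Let $\UC_1(f)$ be the least width of an unambiguous DNF for $f$, and let $\UCmin(f)=\min\{\UC_1(f),\UC_1(\neg f)\}$. Clearly $\C_1(f)\leq\UC_1(f)$. Asymptotic statements refer to families with $\UCmin(f)\to\infty$, and $\tOmega(a)$ hides a power of $\log a$.

\subsection{Composition with OR}

\begin{definition}\label{def:amp}
A measure $M$ is \emph{$\OR$-amplifiable} if
\begin{enumerate}
\item $M(\neg f)=M(f)$;
\item identifying variables does not increase $M$; and
\item $M(\OR_m\circ f)=\Omega(m\,M(f))$ whenever $M(f)>\C_1(f)$.
\end{enumerate}
\end{definition}

The proviso in the last item is needed for $\C$, $\RC$ and $\bs$, as $f=\AND_m$ shows. The following lemma is known (for $\R$, see \cite{GJPW15}), and we include the proof.

\begin{lemma}\label{lem:or}
The measures $\D,\R,\C,\bs,\RC$ are $\OR$-amplifiable.
\end{lemma}

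\begin{proof}
The first property is clear. For the second, an algorithm still works after variables are identified, and a sensitive block of the new function expands to a sensitive block of the old one. We check the third.

For $\bs$, $\RC$ and $\C$, the proviso implies that $M(f)$ is attained at a $0$-input $x$. The sensitive blocks of $(x,\dots,x)$ include $m$ copies of those of $x$, on disjoint sets of variables. This multiplies all three quantities by at least $m$.

For $\D$, an adversary keeps each copy of $f$ undetermined during the first $\D(f)-1$ queries to it, and afterwards answers according to a consistent $0$-input. Until $m\D(f)$ queries have been made, every copy can still be $0$ and some copy can still be $1$.

For $\R$, Yao's minimax principle gives a distribution on which computing $f$ with error $1/3$ takes $\R(f)$ queries. Let $\mu_0$ be this distribution conditioned on $f=0$. Take a $t$-query algorithm for $\OR_m\circ f$ with error $1/10$. On $m$ independent samples from $\mu_0$, some copy receives at most $t/m$ queries in expectation. To compute $f(x)$, put $x$ in that copy, sample the others from $\mu_0$, and run the algorithm, stopping with output $1$ if it attempts more than $10t/m$ queries to $x$. The error is at most $1/10$ on every $1$-input and, by Markov's inequality, at most $2/10$ on $\mu_0$. Hence $10t/m\geq\R(f)$.
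\end{proof}

\section{Sensitivity and Matched Pairs}\label{sec:main}

The following is a two-copy form of the desensitization in \cite{BHT17}, with the outer function built in.

\begin{definition}[Matched Composition]\label{def:match}
Fix an unambiguous DNF for $f$. A pair $(x,y)$ of inputs to $f$ is \emph{matched} if some term of this DNF holds on both $x$ and $y$. For $g:\B^n\to\B$, the \emph{matched composition} of $g$ with $f$ is
\[
F(x_1,y_1,\dots,x_n,y_n)=g(z),\qquad\text{where $z_i=1$ exactly when $(x_i,y_i)$ is matched.}
\]
\end{definition}

Setting $y_i=x_i$ for every $i$ turns $F$ into $g\circ f$.

\begin{lemma}\label{lem:sens}
If the DNF for $f$ has width $u$, and $g$ is a monotone DNF of width $w$ on $n$ variables, then $\s_1(F)\leq 2wu$ and $\s_0(F)\leq 2n$.
\end{lemma}

\begin{proof}
On a $1$-input some term of $g$ is satisfied. This is forced by at most $w$ matched pairs, and hence by at most $2wu$ bits.

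On a $0$-input, a sensitive flip must turn an unmatched pair $(x,y)$ into a matched one, because $g$ is monotone. Say the flipped bit lies in $x$. Then $y$ satisfies a term $p$, which is unique by unambiguity, and the flipped bit is the only position where $x$ violates $p$. So each of the $2n$ strings contains at most one sensitive bit.
\end{proof}

We can now prove the main theorem, which we repeat.

\main*

\begin{proof}
Take $f$ in the family and put $u=\UCmin(f)$. After negating $f$ if necessary, we have $u=\UC_1(f)$. We may assume that $u$ is large, so that $r=\lceil\log_2u\rceil\geq10$ and, by hypothesis, $M(f)>u\geq\C_1(f)$. Then $u\leq q<2u$ and $w=O(\log^2u)$. Let $F$ be the matched composition of $G_r$ with $f$, using an unambiguous DNF of width $u$. By Lemma~\ref{lem:sens},
\[
\s(F)\leq 2wq=O(u\log^2u).
\]

Suppose that $M$ is $\OR$-amplifiable. Identifying $z_{a,b}$ with $z_{a',b}$ for all $a,a',b$ turns $G_r$ into $\OR_q$, because the constant polynomials are among its terms. Hence
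\[
M(F)\geq M(G_r\circ f)\geq M(\OR_q\circ f)=\Omega(u\,M(f)).
\]
By Lemma~\ref{lem:or}, this covers every listed measure except $\Q$. For $\Q$, equation~\eqref{eq:comp} and Theorem~\ref{thm:rs} give
\[
\Q(F)\geq\Q(G_r\circ f)=\Omega(\Q(G_r)\Q(f))=\Omega(u\,\Q(f)/\log^4u).
\]
In both cases $M(F)=\tOmega(u^{2+\alpha})=\tOmega(\s(F)^{2+\alpha})$.
\end{proof}

If only the classical measures are wanted, one can use $\OR_u$ in place of $G_r$. Then $\s(F)\leq2u$, and no logarithms are lost.

As in \cite{BHT17}, the result extends from sensitivity to block sensitivity with blocks of size at most a constant $\ell$. Replace pairs by $(2\ell+1)$-tuples. If flipping at most $\ell$ bits matches an unmatched tuple, then the common term already held on a majority of its strings. That term is therefore determined by the tuple, and the block contains the first bit at which the tuple violates it. Disjoint blocks thus match different tuples, and the bounds in Lemma~\ref{lem:sens} become $(2\ell+1)wu$ and $n$.

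\section{A Quantum Lower Bound for Reed--Solomon DNFs}\label{sec:quantum}

We view each term $T$ of $G_r$ as a set of $w$ variables. The proof uses only that there are $q^r$ terms and that \emph{any $r$ variables lie together in at most one term}. The latter holds because a polynomial of degree less than $r$ is determined by $r$ of its values.

\rsdnf*

\begin{proof}
Suppose that an algorithm computes $G_r$ with error $2^{-w}$ using $t\leq q/(8w)$ queries. We derive a contradiction, and the theorem then follows by error reduction.

Regard the states of the algorithm as vector-valued functions $\psi_0,\dots,\psi_t$ of the input $z$. The function $\psi_0$ is constant, $\psi_{j+1}=V_jO\psi_j$, and the acceptance probability is $|\Pi\psi_t(z)|^2$. Here the unitaries $V_j$ and the orthogonal projection $\Pi$ do not depend on $z$. The query $O$ multiplies each coordinate of the state either by $1$ or by $(-1)^{z_i}$, for an index $i$ attached to that coordinate.

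Expand any vector-valued function as $\varphi(z)=\sum_S\hat\varphi(S)(-1)^{\sum_{i\in S}z_i}$. A query changes each set $S$ by at most one element, so $\psi_j$ involves only sets with $|S|\leq j$ \cite{BBC01}. For a term $T$ and uniformly random $z$, put
\[
\|\varphi\|^2=\mathbb{E}\,|\varphi(z)|^2=\sum_S|\hat\varphi(S)|^2,
\qquad
\|\varphi\|_T^2=\mathbb{E}\big[\,|\varphi(z)|^2\ \big|\ z_i=1\text{ for all }i\in T\,\big].
\]
Both quantities are preserved by $O$ and $V_j$, and $\|\psi_j\|=1$.

\paragraph{Choosing a term.}
Let $\rho_j$ be the part of the expansion of $\psi_j$ with $|S\cap T|\geq r$. A set of size at most $t$ meets at most $\binom tr\leq t^r$ of the $q^r$ terms in $r$ or more variables. So the average of $\|\rho_j\|^2$ over $T$ is at most $(t/q)^r$, and the average of $\|\rho_j\|$ is at most $(t/q)^{r/2}$. Fix a term $T$ with
\begin{equation}\label{eq:rare}
\sum_{j<t}\|\rho_j\|\leq t\,(t/q)^{r/2}.
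\end{equation}
Let $P$ be the operator that keeps the part of an expansion with $|S\cap T|\leq r$. It commutes with $V_j$ and $\Pi$. We bound the contributions of $P\psi_t$ and $(I-P)\psi_t$ to acceptance on the inputs that satisfy $T$.

\paragraph{The low part.}
The set $T$ has at most $K:=(2w)^r\leq q^r$ subsets of size at most $r$. After the bits of $T$ are set to $1$, each Fourier coefficient of $P\varphi$ is a signed sum of at most $K$ coefficients of $\varphi$, and no coefficient is used twice. By Cauchy--Schwarz,
\begin{equation}\label{eq:low}
\|P\varphi\|_T\leq\sqrt K\,\|\varphi\|\qquad\text{for every }\varphi.
\end{equation}
A uniform input satisfies $G_r$ with probability at most $q^r2^{-w}$, and $2^{-w}=q^{-3r}$. It is therefore accepted with probability $\|\Pi\psi_t\|^2\leq q^r2^{-w}+2^{-w}\leq2q^{-2r}$. Thus
\[
\|\Pi P\psi_t\|_T=\|P\Pi\psi_t\|_T\leq\sqrt{2Kq^{-2r}}\leq\sqrt{2q^{-r}}<1/4.
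\]

\paragraph{The high part.}
We have $(I-P)\psi_0=0$ and
\[
(I-P)\psi_{j+1}=V_j\big(O(I-P)\psi_j+(OP-PO)\psi_j\big).
\]
The function $\psi_j-\rho_j$ involves only sets with $|S\cap T|\leq r-1$, so $P$ fixes it both before and after a query. Hence $(OP-PO)\psi_j=(OP-PO)\rho_j$. By \eqref{eq:low},
\[
\|(OP-PO)\rho_j\|_T\leq\|P\rho_j\|_T+\|PO\rho_j\|_T\leq2\sqrt K\,\|\rho_j\|.
\]
So the query applied to $\psi_j$ increases $\|(I-P)\psi_j\|_T$ by at most $2\sqrt K\,\|\rho_j\|$. Summing over $j$ and using \eqref{eq:rare} and $t\leq q/(8w)$, we get
\[
\|(I-P)\psi_t\|_T\leq2t\,(2wt/q)^{r/2}\leq2t\cdot2^{-r}=2t/q<1/4.
\]

Adding the two parts gives $\|\Pi\psi_t\|_T<1/2$. But every input that satisfies $T$ is a $1$-input of $G_r$, so $\|\Pi\psi_t\|_T^2\geq1-2^{-w}$. This is the desired contradiction.
\end{proof}

\end{document}
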